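\documentclass[a4paper,12pt,reqno]{amsart}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbf{R}}
\newcommand{\U}{\mathcal{U}_0}

\begin{document}

\title[Quantum states in unstable channels]%
{A short proof that unstable classical channels carry no quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction and results}
\label{sec:1}

We give a short proof of a theorem of Herbst and Skibsted \cite{HS}, which
says that an unstable classical scattering channel carries no quantum states.
The proof also removes the non-resonance condition and two further hypotheses
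from that theorem. The model to keep in mind is $-\frac12\Delta+V(x/|x|)$ with
$V$ a Morse function on the sphere. Its channels are the critical directions
of $V$, and those which are not local minima are unstable.

The general setting is that of \cite{HS}. Let $h(x,\xi)$ be a real symbol on
$\R^n\times\R^n$, $n\geq2$, and let $H=h^w(x,p)$, $p=-i\nabla_x$, be its Weyl
quantization. Write $\hat x=x/|x|$. For $|x|$ large and $(\hat x,\xi)$ near a
point $(\omega_0,\xi_0)\in S^{n-1}\times\R^n$, the symbol is assumed to agree
with a function $h_0$ which is homogeneous of degree zero in $x$. A channel is
given by smooth functions $\omega(E)\in S^{n-1}$, $\xi(E)\in\R^n$ and $k(E)>0$,
defined near $E_0=h_0(\omega_0,\xi_0)$ and taking the values
$\omega_0,\xi_0,k_0$ there, such that
\begin{equation}\label{eq:channel}
h_0=E,\quad \nabla_xh_0=0,\quad \nabla_\xi h_0=k(E)\omega(E)
\quad\text{at }(\omega(E),\xi(E)).
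\end{equation}
Thus $t\mapsto(tk(E)\omega(E),\xi(E))$ is a classical orbit. We put
\[
\gamma(E)=\big(k(E)\omega(E),\xi(E)\big),\qquad z_0=\gamma(E_0).
\]

Stability is defined in the coordinates
\[
x=x_n(\omega(E)+u),\quad \xi=\xi(E)+\eta+\mu\omega(E);\qquad u,\eta\perp\omega(E).
\]
Near the channel the surface $h_0=E$ is a graph $\mu=-g(u,\eta,E)$. On this
surface Hamilton's equations give, for $w=(u,\eta)$,
\begin{equation}\label{eq:reduced}
\frac{dw}{dt}=\frac{\partial_\mu h_0}{x_n}\,\big(\nabla_\eta g-u,\,-\nabla_ug\big).
\end{equation}
The scalar factor disappears if $\ln x_n$ is used as time. The remaining field
$(\nabla_\eta g-u,-\nabla_ug)$ vanishes at $w=0$, and $B(E)$ denotes its
Jacobian matrix at that point. We call the channel \emph{unstable} if some
eigenvalue of $B(E_0)$ has positive real part.

On the quantum side, fix a small open neighborhood $\U$ of $z_0$, and let $I_0$
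be an open neighborhood of $E_0$. Two conditions on $\psi(t)=e^{-itH}\psi$
express that the state follows the channel. The first is that for all
$g_1,g_2\in C_0^\infty(\R^n)$, as $t\to+\infty$,
\begin{equation}\label{eq:loc}
\begin{split}
\big\|\{g_1(x/t)-g_1(k(H)\omega(H))1_{I_0}(H)\}\psi(t)\big\|&\to0,\\
\big\|\{g_2(p)-g_2(\xi(H))1_{I_0}(H)\}\psi(t)\big\|&\to0.
\end{split}
\end{equation}
The second is that
\begin{equation}\label{eq:int}
\int_1^\infty\|a^w(x/t,p)\psi(t)\|^2\,\frac{dt}{t}<\infty
\quad\text{for all }a\in C_0^\infty(\U\setminus\gamma(I_0)).
\end{equation}
Let $\mathcal H_0$ be the closed span of the vectors $\psi=f(H)\psi$,
$f\in C_0^\infty(I_0)$, which satisfy both. The standing conditions (H1)--(H4)
in the following statements are listed in Section~\ref{sec:2}.

\begin{theorem}\label{thm:1}
Assume \emph{(H1)--(H4)} and let the channel be unstable. Then
$\mathcal H_0=\{0\}$ whenever $I_0$ is small enough.
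\end{theorem}

We obtain this from a statement in which only \eqref{eq:int} appears.

\begin{theorem}\label{thm:2}
Assume \emph{(H1)--(H4)} and let the channel be unstable. If $I_0$ is small
enough, then every $\psi\in L^2(\R^n)$ satisfying \eqref{eq:int} has the property
\[
\lim_{t\to\infty}\|a^w(x/t,p)\psi(t)\|=0\quad\text{for all }a\in C_0^\infty(\U).
\]
\end{theorem}

These results contain Theorems 1.1 and 1.2 of \cite{HS}. Besides (H1)--(H4) and
instability, that paper assumes that $B(E)$ is hyperbolic, that a certain
eigenvector depends smoothly on $E$, and that there are no resonances of low
order (its conditions (H5), (H7) and (H8)). Its second theorem is also
restricted to states of energy in $I_0$.

For the potential model, Herbst \cite{H} showed that scattering states
concentrate along critical directions of $V$. Theorem~\ref{thm:1} then leaves
only the local minima, once \eqref{eq:loc} and \eqref{eq:int} have been checked
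for that model. This check is a separate matter, carried out in
\cite[Section~8]{HS}, and we neither use nor repeat it. Hassell, Melrose and Vasy
\cite{HMV1,HMV2} treat Schr\"odinger operators of this kind by stationary
methods. In \cite{HMV2} the absence of unstable channels follows from a full
description of the generalized eigenfunctions, based on an extension of the
normal form of Guillemin and Schaeffer \cite{GS} to resonant energies. For
general symbols we know of no earlier proof other than that of \cite{HS}.

\begin{example}
Let $\alpha>0$ and let
$h=\frac12(1+\alpha x_2^2|x|^{-2})^{-1}\xi_1^2+\frac12\xi_2^2$, with the
coefficient smoothed near $x=0$; this is \cite[Example~1.4]{HS}. For the channel
along the positive $x_1$--axis the eigenvalues of $B(E)$ are
$\frac12(-1\pm\sqrt{1+4\alpha})$. The values $\alpha=\frac34$ and $\alpha=2$ are
excluded in \cite{HS}, since every energy is then resonant.
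Theorem~\ref{thm:1} applies for all $\alpha>0$.
\end{example}

The argument has three parts.

I) We take a vector $\phi$ of defining functions for the center-stable manifold
of the classical flow at $z_0$. The flow expands $\phi$, whether or not there
are resonances. We also find a symbol which vanishes on the channel and is
conjugate there to the first component of $\phi$.

II) We show that a state satisfying \eqref{eq:int} is localized to
$|\phi|=O(t^{-1})$, after a modification which tends to zero in norm.

III) Planck's constant for the variables $(x/t,p)$ is $t^{-1}$. Hence
Heisenberg's inequality for the conjugate pair of I) finishes the proof.

The idea of concluding by the uncertainty principle belongs to \cite{HS}, where
an observable attached to an unstable eigenvalue is also suggested
\cite[Remark~2.3]{HS}. That paper reaches a localization of order
$t^{\sigma-1}$, $\sigma>0$, for an observable obtained from a Poincar\'e normal
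form. It uses a preliminary $t^{-\delta}$--localization, symbol classes with
loss of powers of $t$, the Fefferman--Phong inequality, commutator expansions
for functions of operators, and Mourre theory. Since II) has no loss in the
exponent and is proved with fixed symbols, none of this is needed here. We
quote only the basic Weyl calculus and the center-stable manifold theorem.

Other ingredients also have earlier sources. Quantized defining functions of
invariant manifolds are a known tool for normally hyperbolic trapping
\cite{WZ,HV}. Closest to II) is the argument of Dyatlov \cite{D}, in which such
an operator is shown to be small on a quasimode because commuting it with the
Hamiltonian produces damping. Long products of propagators and cutoffs are
familiar from chaotic scattering \cite{NZ}. To compare such a product with the
true evolution we adapt Sen's non-commutative union bound \cite[Lemma~2]{Se}
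from quantum information theory.

Section~\ref{sec:2} states the hypotheses and explains the idea, and
Section~\ref{sec:3} contains the calculus. Parts I), II) and III) occupy
Sections~\ref{sec:4}, \ref{sec:5} and \ref{sec:6}, respectively.

\section{Technical conditions and outline of proof}
\label{sec:2}

Let $\langle x\rangle=(1+|x|^2)^{1/2}$, and let $S^{l,r}$ be the Fr\'echet space
of smooth functions on $\R^n\times\R^n$ with
$|\partial_x^\alpha\partial_\xi^\beta a|\leq
C_{\alpha\beta}\langle x\rangle^{l-|\alpha|}\langle\xi\rangle^r$
for all $\alpha,\beta$. We keep the labels of \cite{HS} for the hypotheses on the
real symbol $h$.
\begin{itemize}
\item[(H1)] There are $r_0>0$ and an open neighborhood $\mathcal N_0$ of
$(\omega_0,\xi_0)$ in $S^{n-1}\times\R^n$ such that
$h(x,\xi)=h_0(x,\xi):=h(r_0\hat x,\xi)$ when $(\hat x,\xi)\in\mathcal N_0$ and
$|x|>r_0$.
\item[(H2)] $h\in S^{l,r}$ for some $l,r\geq0$.
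\item[(H3)] $h^w(x,p)$ is essentially self-adjoint on $C_0^\infty(\R^n)$, with
closure $H$.
\item[(H4)] The relations \eqref{eq:channel} hold for $E$ near $E_0$.
\end{itemize}
The only smallness we require of $\U$ is that it lies in the cone
$\{(y,\xi)\mid y\neq0,\ (\hat y,\xi)\in\mathcal N_0\}$. Shrinking $\U$ can only
enlarge $\mathcal H_0$, so Theorem~\ref{thm:1} then follows for any
neighborhood of $z_0$.

We write $z=(y,\xi)$, where $y$ stands for $x/t$, and
$\{a,b\}=\nabla_\xi a\cdot\nabla_yb-\nabla_ya\cdot\nabla_\xi b$. Along a
classical orbit of $h_0$, the point $(x(t)/t,\xi(t))$ moves in the time $\ln t$
according to the vector field
\[
X=(\nabla_\xi h_0-y,\,-\nabla_yh_0),\qquad Xa=\{h_0,a\}-y\cdot\nabla_ya.
\]
By \eqref{eq:channel}, $X(z_0)=0$. Let $\kappa_s$ be the local flow of $X$. The
map $\kappa=\kappa_{\ln2}$ describes the passage from time $t$ to time $2t$.

\subsection{Outline of proof}

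The following heuristic is not used later. Imagine that $X\phi=\lambda\phi$
with $\lambda>0$, and that $\phi$ is bounded in the region where the state
lives. Then the Heisenberg derivative of $t^{-\lambda}\phi^w(x/t,p)$ is
$O(t^{-\lambda-2})$, and integration from $t=\infty$ gives
$\|\phi^w(x/t,p)\psi(t)\|=O(t^{-1})$. If $\{\phi,b\}=1$ and $b$ vanishes on the
channel, Heisenberg's inequality yields
\[
\|\psi\|^2\leq 2t\,\|\phi^w(x/t,p)\psi(t)\|\,\|b^w(x/t,p)\psi(t)\|+o(1)\to0.
\]

There are two obstacles. First, resonances can prevent us from solving
$X\phi=\lambda\phi$. However, it is enough to have
$\phi\circ\kappa^{-1}=M\phi$ with a \emph{variable} matrix $M$ of norm less than
one, and this only requires an invariant manifold.

Secondly, $\phi$ must be cut off, and \eqref{eq:int} gives no rate of decay in
the region where this happens. We therefore delete the part of the state which
lies in that region at the times $t,2t,4t,\dots$. The \emph{squares} of the
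resulting errors add up, and their sum is controlled by \eqref{eq:int}.

\section{Preliminaries}
\label{sec:3}

We quote two facts about Weyl quantization.

\smallskip
(A) Let $a,b$ be smooth and bounded together with all derivatives. Then, in
operator norm and for $t\geq1$, we have $a^w(x/t,p)=O(1)$ and
\begin{align*}
a^w(x/t,p)\,b^w(x/t,p)&=(ab)^w(x/t,p)+O(t^{-1}),\\
t\,i[a^w(x/t,p),b^w(x/t,p)]&=\{a,b\}^w(x/t,p)+O(t^{-1}).
\end{align*}
The constants involve a fixed finite number of derivatives of the symbols.
After the dilation $x=ty$ this is the semiclassical calculus with Planck's
constant $t^{-1}$, see \cite[Theorems 4.18 and 4.23]{Z}.

\smallskip
(B) Let $a\in S^{l,r}$ and $b\in S^{l',r'}$. For every $N$ the Weyl symbol of
$a^w(x,p)b^w(x,p)$ is $\sum_{j<N}c_j+R_N$, where
$R_N\in S^{l+l'-N,r+r'}$ depends continuously on $(a,b)$. Here $c_0=ab$,
$c_1=\frac1{2i}\{a,b\}$, and $c_j$ is a universal linear combination of the
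products
$\partial_x^\alpha\partial_\xi^\beta a\,\partial_x^\beta\partial_\xi^\alpha b$
with $|\alpha|+|\beta|=j$. This is \cite[Theorem 18.5.4]{Ho} for the metric
$\langle x\rangle^{-2}dx^2+d\xi^2$.

\smallskip
We work in the Heisenberg picture and write
\[
\Op_t(a)=e^{itH}a^w(x/t,p)e^{-itH},
\]
so that $\|\Op_t(a)\psi\|=\|a^w(x/t,p)\psi(t)\|$. Vector and matrix symbols are
quantized entry by entry, and $|\cdot|$ is the Euclidean operator norm of a
matrix. All asymptotic statements refer to $t\to+\infty$.

\begin{lemma}\label{lem:calc}
There is an integer $m$ such that for all $a,b\in C_0^m(\U)$
\begin{align}
\Op_t(a)\Op_t(b)&=\Op_t(ab)+O(t^{-1}),\label{eq:prod}\\
t\,i[\Op_t(a),\Op_t(b)]&=\Op_t(\{a,b\})+O(t^{-1}),\label{eq:comm}\\
t\tfrac{d}{dt}\Op_t(a)&=\Op_t(Xa)+O(t^{-1}),\label{eq:der}\\
\|\Op_t(a)\|&\leq\sup|a|+o(1).\label{eq:norm}
\end{align}
The derivative is a strong one, and matrix symbols are allowed in
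\eqref{eq:prod}, \eqref{eq:der} and \eqref{eq:norm}. The $O$--terms are uniform
for symbols bounded in $C^m$ and supported in a fixed compact subset of $\U$.
\end{lemma}

\begin{proof}
Suppose first that the symbols are smooth. Then \eqref{eq:prod} and
\eqref{eq:comm} follow from (A).

For \eqref{eq:der} put $a_t(x,\xi)=a(x/t,\xi)$. On $\supp a_t$ the variable $\xi$
is bounded and $|x|$ is comparable to $t$, so $t^2a_t$ is bounded in $S^{2,-r}$.
Expand $i[h^w,a_t^w]$ by (B) with $N\geq l+2$. The remainder is $O(t^{-2})$ in
$S^{0,0}$, and hence in operator norm. For large $t$ we have $h=h_0$ near
$\supp a_t$. By homogeneity the term of order $j$ is then
$t^{-j}e_j(x/t,\xi)$, with $e_j\in C_0^\infty(\U)$ independent of $t$, $e_0=0$ and
$e_1=\{h_0,a\}$. Since $t\partial_ta_t=-(y\cdot\nabla_ya)(x/t,\xi)$, we obtain
\[
t\big(\partial_ta_t^w+i[H,a_t^w]\big)=(Xa)^w(x/t,p)+O(t^{-1})
\]
as forms on $C_0^\infty(\R^n)$. The right side is bounded and norm continuous
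in $t$. By (H3) the identity extends to the domain of $H$, which gives
\eqref{eq:der}.

These estimates involve a number of derivatives of $a$ and $b$ which depends
only on $n,l,r$. By mollification they extend to $C_0^m(\U)$ for $m$ large.

Finally let $\rho>\sup|a|$. The Hermitian symbol $c=(\rho^2-a^*a)^{1/2}-\rho$
belongs to $C_0^m(\U)$, and \eqref{eq:prod} gives
\[
\Op_t(a)^*\Op_t(a)+(\rho+\Op_t(c))^2=\rho^2+O(t^{-1}).
\]
This proves \eqref{eq:norm}.
\end{proof}

We keep this $m$ from now on. The next statement is Egorov's theorem for one
doubling of time. In it $a\circ\kappa_{-s}$ is understood to be zero outside
$\kappa_s(\supp a)$.

\begin{corollary}\label{cor:egorov}
Let $a\in C_0^{m+1}(\U)$, and suppose that $\kappa_s(\supp a)\subset\U$ for
$0\leq s\leq\ln2$. Then $\Op_t(a)=\Op_{2t}(a\circ\kappa^{-1})+O(t^{-1})$.
\end{corollary}

\begin{proof}
We have $(\partial_s+X)(a\circ\kappa_{-s})=0$. By \eqref{eq:der} the
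$s$--derivative of $\Op_{e^st}(a\circ\kappa_{-s})$ is therefore $O(t^{-1})$,
uniformly for $0\leq s\leq\ln2$.
\end{proof}

The condition \eqref{eq:int} will be used only through the following lemma.

\begin{lemma}\label{lem:decay}
If $\psi$ satisfies \eqref{eq:int}, then
\begin{align}
\sum_{j=0}^\infty\|\Op_{2^jt}(a)\psi\|^2&\to0
&&\text{for }a\in C_0^\infty(\U\setminus\gamma(I_0)),\label{eq:sum}\\
\|\Op_t(b)\psi\|&\to0
&&\text{for }b\in C_0^m(\U)\text{ with }b|_{\gamma(I_0)}=0.\label{eq:van}
\end{align}
\end{lemma}

\begin{proof}
Let $F(t)=\|\Op_t(a)\psi\|^2$. By \eqref{eq:der},
\[
t|F'(t)|\leq F(t)+\|\Op_t(Xa)\psi\|^2+O(t^{-1}).
\]
Since \eqref{eq:int} applies to both $a$ and $Xa$, the functions $F(t)/t$ and
$F'(t)$ are integrable at infinity. Averaging the inequality
$F(t)\leq F(s)+\int_t^{2t}|F'|$ over $s\in[t,2t]$ gives
\[
F(t)\leq\int_t^{2t}\big(2s^{-1}F(s)+|F'(s)|\big)\,ds.
\]
Hence the sum in \eqref{eq:sum} is bounded by the same integral over
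$[t,\infty)$, which tends to zero.

Given $b$ and $\epsilon>0$, choose a smooth $a$ with compact support in the open
set $\{b\neq0\}$ such that $\sup|b-a|\leq\epsilon$. Then \eqref{eq:sum} and
\eqref{eq:norm} give $\limsup\|\Op_t(b)\psi\|\leq\epsilon\|\psi\|$.
\end{proof}

\section{$\phi$ and its conjugate symbol}
\label{sec:4}

Let $L=X'(z_0)$, so that $\kappa'(z_0)=2^L$. We first restate instability in
terms of $L$.

\begin{lemma}\label{lem:L}
Every eigenvalue of $B(E_0)$ is an eigenvalue of $L$. Moreover
$L(\omega_0,0)=-(\omega_0,0)$.
\end{lemma}

\begin{proof}
By homogeneity $Xh_0=0$. Thus $X$ is tangent to the hypersurface
$\Sigma=\{h_0=E_0\}$, and $L$ preserves $T=T_{z_0}\Sigma$. The function $w$,
taken at $E=E_0$, is also homogeneous of degree zero, so $Xw=\{h_0,w\}$. On
$\Sigma$ this is the right side of \eqref{eq:reduced} with $x=y$, and the scalar
factor there equals $1$ at $z_0$. Differentiation at $z_0$ gives
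\[
w'(z_0)L=B(E_0)w'(z_0)\quad\text{on }T.
\]
Since $(w,x_n)$ are coordinates on $\Sigma$, the map $w'(z_0):T\to\R^{2n-2}$ is
onto. So $B(E_0)$ is a quotient of $L|_T$, which proves the first claim. The
second follows from $X(s\omega_0,\xi_0)=((k_0-s)\omega_0,0)$ for $s>0$.
\end{proof}

Split $\R^{2n}=V^{cs}\oplus V^u$ into the real spectral subspaces of
$\kappa'(z_0)$ for the eigenvalues of modulus $\leq1$ and $>1$, and write
$z-z_0=z^{cs}+z^u$ accordingly. By Lemma~\ref{lem:L} and instability,
\begin{equation}\label{eq:split}
d:=\dim V^u\geq1,\qquad(\omega_0,0)\in V^{cs}.
\end{equation}
The map $\Lambda=2^{-L}|_{V^u}$ has spectral radius less than one. We identify
$V^u$ with $\R^d$ by a basis which is orthonormal for the norm
$(\sum_{j\geq0}|\Lambda^jv|^2)^{1/2}$. Then $|\Lambda|<1$.

Our last quoted result is the center-stable manifold theorem
\cite[Theorem III.7]{Sh}, see also \cite{K}. It holds at any fixed point $z_0$ of
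a smooth local diffeomorphism $\kappa$.

\smallskip
(C) For each finite $\nu\geq1$ there is a $C^\nu$ map $G$ from a neighborhood of
$0$ in $V^{cs}$ to $V^u$, with $G(0)=0$ and $G'(0)=0$, whose graph
$W=\{z\mid z^u=G(z^{cs})\}$ satisfies $\kappa(z)\in W$ for all $z\in W$ near
$z_0$.

\smallskip
By the inverse function theorem for $\kappa|_W$, the last property holds for
$\kappa^{-1}$ as well. We take $\nu=m+2$.

\begin{lemma}\label{lem:phi}
There exist $\phi\in C_0^{m+2}(\U;\R^d)$ equal to $z^u-G(z^{cs})$ near $z_0$, a
cutoff $a_0\in C_0^\infty(\U\setminus\{z_0\})$ with $0\leq a_0\leq1$, and a
$d\times d$ matrix symbol $M\in C_0^m(\U)$ with $\sup|M|<1$, such that
\begin{equation}\label{eq:step}
\Op_t(\phi)\big(1-\Op_t(a_0)^2\big)=\Op_{2t}(M)\Op_{2t}(\phi)+O(t^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde\phi=z^u-G(z^{cs})$. Then $(z^{cs},\tilde\phi)$ are $C^{m+2}$
coordinates near $z_0$, and $\tilde\phi\circ\kappa^{-1}$ vanishes where
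$\tilde\phi=0$. Taylor's formula in the variable $\tilde\phi$ gives
\begin{equation}\label{eq:taylor}
\tilde\phi\circ\kappa^{-1}=\tilde M\tilde\phi
\end{equation}
with a matrix $\tilde M$ of class $C^{m+1}$. Comparing derivatives at $z_0$ we
find $\tilde M(z_0)=\Lambda$. So there is an open ball $\Omega\subset\U$ about
$z_0$ on which \eqref{eq:taylor} holds and $\sup_\Omega|\tilde M|<1$.

Choose, in this order,
\begin{itemize}
\item a real $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $z_0$;
\item a closed ball $K$ about $z_0$ so small that $\chi=1$ on $\kappa_s(K)$ for
$0\leq s\leq\ln2$;
\item $a_0\in C_0^\infty(\Omega\setminus\{z_0\})$ with $0\leq a_0\leq1$ and
$a_0=1$ on $\supp\chi\setminus K$.
\end{itemize}
Then $q=(1-a_0^2)\chi$ is supported in $K$, and $0\leq q\leq1$. Define
$\phi=\chi\tilde\phi$ and $M=(q\circ\kappa^{-1})\tilde M$. Since $\chi=1$ on
$\kappa(K)$,
\[
\big((1-a_0^2)\phi\big)\circ\kappa^{-1}
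=(q\tilde\phi)\circ\kappa^{-1}=M\tilde\phi=M\phi.
\]
Corollary~\ref{cor:egorov} gives
$\Op_t((1-a_0^2)\phi)=\Op_{2t}(M\phi)+O(t^{-1})$, and \eqref{eq:step} follows
from \eqref{eq:prod}.
\end{proof}

Let $\phi_1$ be the first component of $\phi$.

\begin{lemma}\label{lem:b}
There is a real $b_0\in C_0^{m+1}(\U)$ such that for all $E$ near $E_0$
\begin{equation}\label{eq:b}
b_0=0\quad\text{and}\quad\{\phi_1,b_0\}=1\quad\text{at }\gamma(E).
\end{equation}
\end{lemma}

\begin{proof}
The derivative $\phi'(z_0)$ is the projection onto $V^u$ along $V^{cs}$. Hence
$\nabla\phi_1(z_0)\neq0$, and by \eqref{eq:channel} and \eqref{eq:split}
\[
\{h_0,\phi_1\}(z_0)=k_0\,\omega_0\cdot\nabla_y\phi_1(z_0)=0.
\]
The $\R^{2n}$--valued function $\pi(z)=z-\gamma(h_0(z))$ vanishes at each
$\gamma(E)$. By the last identity,
$\{\phi_1,\pi\}(z_0)=(\nabla_\xi\phi_1,-\nabla_y\phi_1)(z_0)\neq0$. Choose a
component $\pi_j$ with $\{\phi_1,\pi_j\}(z_0)\neq0$, and let $b_0$ equal
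$\pi_j/\{\phi_1,\pi_j\}$ near $z_0$.
\end{proof}

None of these symbols depends on $I_0$. From now on $I_0$ is so small that
$\overline{\gamma(I_0)}\subset\U\setminus\supp a_0$ and \eqref{eq:b} holds for
all $E\in I_0$.

\section{$t^{-1}$--localization}
\label{sec:5}

We now iterate \eqref{eq:step}. The second half of the following proof is a
version of \cite[Lemma~2]{Se} for cutoffs which are not projections.

\begin{proposition}\label{prop:loc}
If $\psi$ satisfies \eqref{eq:int}, there are vectors $v(t)\in L^2(\R^n)$,
defined for large $t$, such that
\[
\|\Op_t(\phi)v(t)\|=O(t^{-1})\quad\text{and}\quad\|v(t)-\psi\|\to0.
\]
\end{proposition}

\begin{proof}
Assume $\|\psi\|\leq1$ and fix $\theta$ with $\sup|M|<\theta<1$. Put
\[
A_j=\Op_{2^jt}(a_0),\qquad\Phi_j=\Op_{2^jt}(\phi).
\]
By \eqref{eq:norm} we have, for $t$ large and all $j\geq0$,
\[
\|A_j\|^2\leq\tfrac32,\qquad\|\Op_{2^jt}(M)\|\leq\theta,\qquad\|\Phi_j\|\leq C.
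\]
Here and below $C$ is independent of $t$ and $j$. Choose $N=N(t)$ with
$\theta^N\leq t^{-1}$, and define
\[
v_N=\psi,\qquad v_j=(1-A_j^2)v_{j+1}\quad(0\leq j<N),\qquad v(t)=v_0.
\]

Since $A_j$ is self-adjoint, $\|1-A_j^2\|\leq1$, so all $v_j$ have norm at most
one. Applying \eqref{eq:step} at time $2^jt$ to $v_{j+1}$ gives
\[
\|\Phi_jv_j\|\leq\theta\|\Phi_{j+1}v_{j+1}\|+C2^{-j}t^{-1}.
\]
Therefore $\|\Phi_0v_0\|\leq C\theta^N+2Ct^{-1}\leq3Ct^{-1}$, which is the first
claim.

For the second, write $\psi-v_j=(\psi-v_{j+1})+A_j^2v_{j+1}$ and expand the
square:
\begin{align*}
\|\psi-v_j\|^2&-\|\psi-v_{j+1}\|^2\\
&=2\re\langle A_j\psi,A_jv_{j+1}\rangle-2\|A_jv_{j+1}\|^2+\|A_j^2v_{j+1}\|^2\\
&\leq2\|A_j\psi\|\,\|A_jv_{j+1}\|-\tfrac12\|A_jv_{j+1}\|^2\\
&\leq2\|A_j\psi\|^2.
\end{align*}
Summing over $j$ we get $\|\psi-v(t)\|^2\leq2\sum_{j\geq0}\|A_j\psi\|^2$. This
tends to zero by \eqref{eq:sum}.
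\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}
\label{sec:6}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\psi$ satisfy \eqref{eq:int}, and let $v=v(t)$ be given by
Proposition~\ref{prop:loc}. For $a\in C_0^\infty(\U)$ put $b=|a|^2b_0$. By
\eqref{eq:b}, both $b$ and $\{\phi_1,b\}-|a|^2$ vanish on $\gamma(I_0)$. Both
belong to $C_0^m(\U)$, so \eqref{eq:van} applies to them. Using first
\eqref{eq:prod} and \eqref{eq:van}, then $v\to\psi$, and then \eqref{eq:comm},
we find
\begin{align*}
\|\Op_t(a)\psi\|^2
&=\langle\psi,\Op_t(\{\phi_1,b\})\psi\rangle+o(1)\\
&=\langle v,\Op_t(\{\phi_1,b\})v\rangle+o(1)\\
&=t\,\langle v,i[\Op_t(\phi_1),\Op_t(b)]v\rangle+o(1)\\
&\leq2t\,\|\Op_t(\phi_1)v\|\,\|\Op_t(b)v\|+o(1).
\end{align*}
The factor $t\|\Op_t(\phi_1)v\|$ is bounded by Proposition~\ref{prop:loc}, while
\[
\|\Op_t(b)v\|\leq\|\Op_t(b)\psi\|+C\|v-\psi\|\to0.
\]
Hence $\|\Op_t(a)\psi\|\to0$.
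\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Choose $g_1,g_2\in C_0^\infty(\R^n)$, equal to $1$ near $k_0\omega_0$ and $\xi_0$
respectively, such that $a(y,\xi)=g_1(y)g_2(\xi)$ is supported in $\U$. Let
$I_0$ be so small that Theorem~\ref{thm:2} applies and
$g_1(k(E)\omega(E))=g_2(\xi(E))=1$ for $E\in I_0$.

Suppose that $\psi=f(H)\psi$, $f\in C_0^\infty(I_0)$, satisfies \eqref{eq:loc}
and \eqref{eq:int}. Since $1_{I_0}(H)\psi=\psi$, the condition \eqref{eq:loc}
shows that $(g_1(x/t)-1)\psi(t)$ and $(g_2(p)-1)\psi(t)$ tend to zero. By (A) and
Theorem~\ref{thm:2},
\[
\|\psi\|=\lim_{t\to\infty}\|g_1(x/t)g_2(p)\psi(t)\|
=\lim_{t\to\infty}\|a^w(x/t,p)\psi(t)\|=0.
\]
Thus $\mathcal H_0=\{0\}$.
\end{proof}

\end{document}
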